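\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}
\usepackage{geometry}
\title{Maximal Fourier restriction over all convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
We prove maximal restriction inequalities for the Fourier transform in which the averages run over all convex sets, of any size, shape and orientation. For $f\in L^p(\R^3)$ with $p\le 4/3$, almost every point of the sphere is a Lebesgue point of $\widehat f$ along all such sets. In $\R^d$, $d\ge3$, the same holds when $p'$ is at least the first even integer above $d$, and it fails for $p'\le d$. For means of order $s\ge2$ we find the exact threshold, $p'=sd$. The proofs use partitioning theorems from discrete geometry and no Kakeya estimate.
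\end{abstract}
\maketitle

\section{Introduction}

Write $\widehat f(x)=\int f(y)e^{-2\pi ix\cdot y}\dd y$. A restriction estimate for a Radon measure $\sigma$ on $\R^d$ is an inequality
\begin{equation}\label{restr}
\|\widehat f\|_{L^q(\sigma)}\le C_0\|f\|_{L^p(\R^d)}
\end{equation}
for Schwartz functions $f$. It extends by density to a bounded operator $\mathcal R\colon L^p\to L^q(\sigma)$. For surface measure on $\Sp^{d-1}$, the Stein--Tomas theorem \cite{Tomas} gives \eqref{restr} whenever
\begin{equation}\label{ST}
p'\ge\frac{2(d+1)}{d-1}\qquad\text{and}\qquad p'\ge\frac{d+1}{d-1}\,q .
\end{equation}
The second condition is necessary, by Knapp's example. The conjectured range $p'>2d/(d-1)$ has recently been reached in \cite{OAI,Chung}, but we shall not need this.

Since $\mathcal Rf$ is defined by a limit in norm, one may ask whether $\mathcal Rf(x)$ can be read off from the values of $\widehat f$ near $x$. M\"uller, Ricci and Wright \cite{MRW} raised this question and answered it for curves in the plane and $p<8/7$, using averages over axis-parallel rectangles. Ramos \cite{Ramos} extended their theorem to $p<4/3$. Building on Vitturi \cite{Vitturi}, he also obtained the following result for averages over balls.

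\begin{theorem}[Ramos \cite{Ramos}]\label{thm:ramos}
Let $d\ge3$ and $f\in L^p(\R^d)$, $1\le p\le4/3$. Then $\sigma$-almost every $x\in\Sp^{d-1}$ is a Lebesgue point of $\widehat f$, with value $\mathcal Rf(x)$.
\end{theorem}

Kova\v c \cite{Kovac} showed that any estimate \eqref{restr} with $p<q$ implies a maximal estimate for smooth averages, and gives Lebesgue points for exponents up to $2p/(p+1)$. Bulj and Kova\v c \cite{BK} extended this to independent dilations of the coordinate axes. Variation norms, spherical means and means of order two are treated in \cite{KO,Ramos2}. Bilz \cite{Bilz} showed that the set of non-Lebesgue points can have full dimension.

In these differentiation theorems the averaging sets have fixed axes or a fixed shape. We ask whether the pointwise meaning of $\mathcal Rf$ depends on such a choice. For $1\le s<\infty$, put
\[
\M_sF(x)=\sup_{K\ni x}\Big(\fint_K|F|^s\Big)^{1/s},
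\]
where $K$ ranges over \emph{all} convex bodies containing $x$. Call $x$ a \emph{convex Lebesgue point of order $s$} of $F$, with value $c$, if $\fint_K|F-c|^s\to0$ as the diameter of the convex body $K\ni x$ tends to $0$.

For general functions this notion is too strong. By the constructions of Nikodym and of Busemann and Feller \cite{Nikodym,BF}, rectangles of arbitrary orientation fail to differentiate even indicator functions, and $\M_1$ is unbounded on every $L^r$ with $r<\infty$. Arguments that transfer a bound for a maximal operator, as in \cite{MRW,Ramos,Ramos2}, are therefore unavailable. Kakeya--Nikodym estimates do not help directly either, because their constants grow with the eccentricity. Fourier transforms nevertheless behave much better than general functions.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $\sigma$ be surface measure on $\Sp^{d-1}$, and let $d^*$ be the smallest even integer larger than $d$. If $d^*\le p'<\infty$, then
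\begin{equation}\label{max1}
\|\M_1\widehat f\|_{L^q(\sigma)}\le C\|f\|_p\qquad\text{for }p'\ge\tfrac{d+1}{d-1}\,q ,
\end{equation}
where for $d=3$ we require $p'>2q$. For every $f\in L^p(\R^d)$, $\sigma$-almost every $x$ is then a convex Lebesgue point of order $1$ of $\widehat f$, with value $\mathcal Rf(x)$.

If $2\le p'\le d$, there is an $f\in L^p(\R^d)$ whose Fourier transform has no convex Lebesgue point of order $1$ anywhere in $\R^d$.
\end{theorem}

Thus in $\R^3$ the whole of Theorem \ref{thm:ramos} remains true for arbitrary convex sets. In dimensions $d\ge4$ it does not, and the critical value of $p'$ lies between $d$ and $d^*\le d+2$. For means of order two or more we determine the critical value exactly.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$, $2\le s<\infty$, and let $\sigma$ be surface measure on $\Sp^{d-1}$. If $sd<p'<\infty$, then
\[
\|\M_s\widehat f\|_{L^q(\sigma)}\le C\|f\|_p\qquad\text{for }p'\ge\tfrac{d+1}{d-1}\,q .
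\]
For every $f\in L^p(\R^d)$, $\sigma$-almost every $x$ is then a convex Lebesgue point of order $s$ of $\widehat f$, with value $\mathcal Rf(x)$.

If $2\le p'<sd$, there is an $f\in L^p(\R^d)$ whose Fourier transform has no convex Lebesgue point of order $s$.
\end{theorem}

In both theorems the convex sets may also be lower dimensional. For instance, a single representative of $\widehat f$ has $x$ as a one-dimensional Lebesgue point on \emph{every} line through $x$, for $\sigma$-almost every $x$; see Lemma \ref{lem:diff}. We do not settle the range $d<p'<d^*$ in Theorem \ref{thm:main}, nor the endpoint $p'=sd$ in Theorem \ref{thm:sharp}.

The maximal estimates, apart from the case $d=3$ of \eqref{max1}, come from a principle valid for any measure. For an invertible matrix $A$ with rows $a_1,\dots,a_d$, let
\[
m_A(y)=\exp\Big(-2\pi\sum_{j}|a_j\cdot y|\Big),\qquad \kappa(u)=\prod_{j=1}^d\frac1{\pi(1+u_j^2)},
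\]
and define the Poisson mean adapted to the parallelepiped $A^{T}[-1,1]^d$ by
\[
\mathcal P_Af(x)=\int f(y)m_A(y)e^{-2\pi ix\cdot y}\dd y=\int\widehat f(x+A^Tu)\,\kappa(u)\dd u .
\]

\begin{theorem}\label{thm:general}
Let $d\ge2$, $1<p\le2$, $1<q<\infty$, and let $\sigma$ be a Radon measure on $\R^d$ satisfying \eqref{restr}.
\begin{enumerate}
\item[(a)] If $p'>(d-1)q'$, then $\big\|\sup_A|\mathcal P_Af|\big\|_{L^q(\sigma)}\le CC_0\|f\|_p$.
\item[(b)] If $p'>(d-1)q'$ and $p'$ is an even integer, then $\|\M_1\widehat f\|_{L^q(\sigma)}\le CC_0\|f\|_p$.
\item[(c)] If $s\ge2$, $q\ge s'$ and $p'>sd$, then $\|\M_s\widehat f\|_{L^q(\sigma)}\le CC_0\|f\|_p$.
\end{enumerate}
The constant $C$ depends only on $d$ and the exponents.
\end{theorem}

For Lebesgue measure, take $q=p'$. Then (a), together with the example in Section \ref{sec:points}, shows that $f\mapsto\sup_A|\mathcal P_Af|$ obeys the Hausdorff--Young inequality if and only if $p<d/(d-1)$. The critical value $p'=d$ is the Kakeya--Nikodym exponent.

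The idea behind (a) is the following. On a simplicial cone where none of the forms $a_j\cdot y$ changes sign, $m_A$ is a product of one-dimensional exponentials in the coordinates of the cone. There an arbitrarily oriented average behaves like an axis-parallel one, and the Christ--Kiselev lemma \cite{CK,BK} applies. The cutting lemma \cite{CF,Mat1} supplies few cones on which this is the case for most of the matrices involved. Part (b) follows from (a) by Ramos's linearisation of the absolute value \cite{Ramos} and the Hardy--Littlewood majorant property of even exponents. Part (c) rests on a $d$-dimensional version of the variational Christ--Kiselev lemma of \cite{OSTTW}, which we prove by polynomial partitioning \cite{GK,Guth}. Both recursions are modelled on those of geometric range searching \cite{Mat2}. Polynomial partitioning was applied earlier to maximal operators with finitely many directions by Di Plinio and Parissis \cite{DP}.

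In $\R^3$ the condition in (b) just fails at $p'=4$. We treat this case in Section \ref{sec:three}. Part (c) is proved in Section \ref{sec:higher}, and Section \ref{sec:points} contains the differentiation statements and the counterexamples.

\section{Main argument}\label{sec:main}

We begin with some reductions. By John's theorem, a convex body $K\ni x$ lies in a parallelepiped centred at $x$ of volume at most $C_d|K|$. Hence
\begin{equation}\label{john}
\M_sF(x)^s\sim\sup_A\int_{[-1,1]^d}|F(x+A^Tu)|^s\dd u .
\end{equation}
Each individual average of $\widehat f$ depends continuously on $f\in L^p$. By Fatou's lemma it is therefore enough to prove the maximal estimates for Schwartz functions. For such $f$ every maximal function below is a supremum of continuous functions, and so equals the supremum of a countable subfamily. By monotone convergence it suffices to treat finite subfamilies, with uniform constants.

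Accordingly, fix a Borel map $x\mapsto A(x)$ with finitely many values, and write $a_j(x)$ for the rows of $A(x)$. No constant will depend on this map. For $g\in L^1(\sigma)$ put
\[
Eg(y)=\int g(x)e^{-2\pi ix\cdot y}\dd\sigma(x),\qquad
Tg(y)=\int g(x)\,m_{A(x)}(y)\,e^{-2\pi ix\cdot y}\dd\sigma(x).
\]
Then \eqref{restr} says that $\|Eg\|_{p'}\le C_0\|g\|_{L^{q'}(\sigma)}$, and Theorem \ref{thm:general}(a) asks for the same bound for $T$.

By a \emph{cone} we mean a set $\Gamma=\{\sum_i\lambda_i\theta_i:\lambda_i>0\}$, where $\theta_1,\dots,\theta_d$ is a basis of $\R^d$. Let
\[
X_\Gamma=\{x:\ a_j(x)\cdot y=0\text{ for some }j\text{ and some }y\in\Gamma\}.
\]
Clearly $X_{\Gamma'}\subset X_\Gamma$ when $\Gamma'\subset\Gamma$.

\begin{lemma}\label{lem:cones}
Given $\varepsilon>0$, there is $r=r(d,\varepsilon)\ge2$ with the following property. For every probability measure $\omega$ on $\R^d$ there are successively finer partitions $\G_0,\G_1,\dots$ of $\R^d$ into cones, up to Lebesgue null sets, such that
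\[
\#\G_l\le2^dr^{(d-1+\varepsilon)l}\qquad\text{and}\qquad\omega(X_\Gamma)\le r^{-l}\quad\text{for }\Gamma\in\G_l .
\]
\end{lemma}

\begin{proof}
We use the weighted cutting lemma \cite{CF,Mat1}. Given finitely many hyperplanes in $\R^D$ with nonnegative weights, and $R\ge1$, it covers $\R^D$ by $O_D(R^D)$ possibly unbounded simplices with disjoint interiors, so that the hyperplanes meeting the interior of any one of them carry at most $1/R$ of the total weight. The intersection of such a simplex with a given bounded simplex can be triangulated into $O_D(1)$ simplices. The same statement thus holds for partitions of a bounded simplex.

Let $\G_0$ consist of the open orthants. Given $\Gamma\in\G_l$, consider its section $\{\sum_i\lambda_i=1\}$, a simplex of dimension $d-1$. Take those hyperplanes $a_j(x)^\perp$ that meet $\Gamma$, and give each the $\omega$-measure of the set of $x$ that produce it. The total weight is at most $d\,\omega(X_\Gamma)$. The cutting lemma with $R=dr$ splits $\Gamma$ into at most $C_dr^{d-1}$ cones $\Gamma'$ with $\omega(X_{\Gamma'})\le\omega(X_\Gamma)/r$. These cones form $\G_{l+1}$. It remains to choose $r$ so that $C_d\le r^\varepsilon$.
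\end{proof}

Away from $X_\Gamma$, the operator $T$ is controlled on $\Gamma$ by truncations of $E$.

\begin{lemma}\label{lem:box}
Let $\Gamma$ be a cone. There are Borel functions $\beta_1,\dots,\beta_d\ge0$, with finitely many values, such that the sets $Z_u=\{x:\beta_i(x)\le u_i\text{ for all }i\}$ satisfy
\begin{equation}\label{box}
|Tg(y)|\le\max_{u\in\R^d}|E(g1_{Z_u})(y)|,\qquad y\in\Gamma,
\end{equation}
whenever $g$ vanishes on $X_\Gamma$. If in addition $\|E\|_{L^b(\sigma)\to L^P}\le C_0$ with $1\le b<P$, then such $g$ satisfy $\|Tg\|_{L^P(\Gamma)}\le C_{b,P,d}\,C_0\|g\|_{L^b(\sigma)}$.
\end{lemma}

\begin{proof}
Put $\beta_i(x)=2\pi\sum_j|a_j(x)\cdot\theta_i|$. If $x\notin X_\Gamma$, then for each $j$ the numbers $a_j(x)\cdot\theta_1,\dots,a_j(x)\cdot\theta_d$ are all nonnegative or all nonpositive. For $y=\sum_i\lambda_i\theta_i\in\Gamma$ it follows that
\[
m_{A(x)}(y)=\prod_ie^{-\lambda_i\beta_i(x)}=\int_{(0,\infty)^d}1_{Z_u}(x)\prod_i\lambda_ie^{-\lambda_iu_i}\dd u .
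\]
So $Tg(y)$ is an average of the numbers $E(g1_{Z_u})(y)$, which proves \eqref{box}.

The multi-parameter Christ--Kiselev lemma \cite{BK} states that, for $b<P$, the maximal truncation of an operator $L^b\to L^P$ along intersections of $d$ increasing families of sets has norm at most $C_{b,P,d}$ times that of the operator. It follows from $d$ applications of the lemma in \cite{CK}. Applied to the right side of \eqref{box}, it gives the second claim.
\end{proof}

We combine the two lemmata as follows. For $\Gamma\in\G_0$ let $Y_\Gamma$ be the complement of $X_\Gamma$. For $\Gamma\in\G_l$ with $l\ge1$ and parent $\widetilde\Gamma\in\G_{l-1}$, let $Y_\Gamma=X_{\widetilde\Gamma}\setminus X_\Gamma$. In both cases $\omega(Y_\Gamma)\le r^{1-l}$. Define
\[
B_lg=\sum_{\Gamma\in\G_l}1_\Gamma\,T(g1_{Y_\Gamma}).
\]
If $\Gamma_0\supset\dots\supset\Gamma_L$ with $\Gamma_l\in\G_l$, then the sets $Y_{\Gamma_0},\dots,Y_{\Gamma_L},X_{\Gamma_L}$ partition $\R^d$. Therefore
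\begin{equation}\label{decomp}
Tg=\sum_{l=0}^LB_lg+T(g1_{X_\Gamma})\qquad\text{on }\Gamma\in\G_L .
\end{equation}
If $\|E\|_{L^b(\sigma)\to L^P}\le C_0$ with $b<P$, and $|g|^b\sigma\le\omega$, then Lemma \ref{lem:box} gives
\begin{equation}\label{level}
\|B_lg\|_P^P\lesssim C_0^P\sum_{\Gamma\in\G_l}\omega(Y_\Gamma)^{P/b}\lesssim C_0^P\,r^{(d-1+\varepsilon-P/b)l}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Let $P=p'$ and $b=q'$, and choose $\varepsilon>0$ with $P/b>d-1+\varepsilon$. In particular $b<P$. Let $g\in L^1(\sigma)$ have $\|g\|_{L^b(\sigma)}=1$, and take $\omega=|g|^b\sigma$. Each $X_\Gamma$ is a union of level sets of $A(\cdot)$, so $\omega(X_\Gamma)$ takes only finitely many values. The last term in \eqref{decomp} thus vanishes for large $L$. Summing the geometric series from \eqref{level}, we obtain
\begin{equation}\label{Tbound}
\|Tg\|_{p'}\lesssim C_0\|g\|_{L^{q'}(\sigma)} .
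\end{equation}
Since $\int\mathcal P_{A(x)}f(x)\,g(x)\dd\sigma(x)=\int f\,Tg$, part (a) follows by duality.
\end{proof}

The next lemma moves the absolute value inside the average.

\begin{lemma}\label{lem:major}
Let $p'=2k$ be an even integer, and let $g\in L^1(\sigma)$ be nonnegative. For Schwartz $f$,
\[
\iint\big|\widehat f(x+A(x)^Tu)\big|\,\kappa(u)\dd u\;g(x)\dd\sigma(x)\le\|Tg\|_{2k}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the image of $\kappa(u)\dd u\,g(x)\dd\sigma(x)$ under $(x,u)\mapsto x+A(x)^Tu$. It is a positive measure with a bounded integrable density, and $\widehat\mu=Tg$. Choose $h$ with $|h|\le1$ and $h\widehat f=|\widehat f|$. The left side equals
\[
\int\widehat f\,h\dd\mu=\int f\,\widehat{h\mu}\le\|f\|_p\|\widehat{h\mu}\|_{2k}.
\]
By Plancherel's theorem, $\|\widehat{h\mu}\|_{2k}^k=\|(h\mu)^{*k}\|_2\le\|\mu^{*k}\|_2=\|Tg\|_{2k}^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
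The kernel $\kappa$ is bounded below on $[-1,1]^d$. The claim follows from \eqref{john}, Lemma \ref{lem:major}, \eqref{Tbound} and duality.
\end{proof}

\begin{proof}[Proof of \eqref{max1} for $d\ge4$]
Take $p'=d^*$ and $q=\frac{d-1}{d+1}d^*$, so that \eqref{ST} holds. Since $d^*\ge d+1$ and $d\ge4$,
\[
\frac{p'}{q'}=d^*-\frac{d+1}{d-1}\ge d-\frac2{d-1}>d-1 .
\]
Thus Theorem \ref{thm:general}(b) applies. For fixed $A(\cdot)$, the map $f\mapsto\widehat f(x+A(x)^Tu)$ is linear, and it is bounded from $L^1$ to $L^\infty(\sigma;L^1([-1,1]^d))$. Interpolation gives \eqref{max1} on the line $p'=\frac{d+1}{d-1}q$ for all $p'\ge d^*$. H\"older's inequality gives the smaller values of $q$.
\end{proof}

\section{The three-dimensional result}\label{sec:three}

Let $d=3$, and normalise surface measure by $\sigma(\Sp^2)=1$. From \eqref{ST} and \eqref{Tbound} we have
\begin{equation}\label{above}
\|T1_X\|_P^P\lesssim\sigma(X)^{P-2}\qquad\text{for every }P>4 ,
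\end{equation}
whereas Lemma \ref{lem:major} requires $P=4$. To get there we use two results of Tao, Vargas and Vega \cite{TVV}.

The first is their scale-invariant estimate $E\colon L^b(\sigma)\to L^P$ for $P=2b'>4-5/27$. We take
\begin{equation}\label{tvv1}
P=39/10,\qquad b=39/19 .
\end{equation}
The second is the bilinear estimate $L^{12/7}\times L^{12/7}\to L^2$ \cite[Theorem 2.3]{TVV}, which in this dimension goes back to Moyua, Vargas and Vega \cite{MVV}. After the parabolic rescaling of \cite[Section 4]{TVV} it gives the following. There is a cap $S_0\subset\Sp^2$ such that, if $Z,Z'\subset S_0$ have diameters at most $\rho$ and are at distance at least $\rho$, then
\begin{equation}\label{tvv2}
\|E1_Z\,E1_{Z'}\|_2^2\lesssim\rho^{-2/3}\big(\sigma(Z)\sigma(Z')\big)^{7/6}.
\end{equation}

\begin{lemma}\label{lem:gain}
Let $\delta=10^{-4}$. For every Borel set $X\subset S_0$ and $0<t<1$,
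\[
|\{y\in\R^3:|T1_X(y)|>t\}|\lesssim t^{-4+\delta}.
\]
\end{lemma}

\begin{proof}
We start with one step of the broad--narrow dichotomy of \cite{BG}. Put $\rho=t^\delta$. Partition $S_0$ into $O(\rho^{-2})$ sets $\tau$ of diameter at most $\rho$, each within distance $\rho$ of $O(1)$ others, and let $g_\tau=1_{X\cap\tau}$. Suppose that $|T1_X(y)|>t$, and consider the $\tau$ for which $|Tg_\tau(y)|$ is largest. We find, with a small absolute constant $c>0$ and $\eta=c\rho^2t$, that one of the following holds:
\begin{enumerate}
\item[(i)] $|Tg_\tau(y)|>ct$ for some $\tau$;
\item[(ii)] $|Tg_\tau(y)|>4\eta$ and $|Tg_{\tau'}(y)|>4\eta$ for some $\tau,\tau'$ at distance at least $\rho$.
\end{enumerate}
By \eqref{above} with $P=4+\delta$, the set where (i) holds has measure
\[
\lesssim t^{-4-\delta}\sum_\tau\sigma(\tau)^{2}\lesssim t^{-4-\delta}\rho^2=t^{-4+\delta}.
\]
There are $O(t^{-4\delta})$ pairs in (ii). It is thus enough to show that, for a fixed pair, (ii) holds on a set of measure $O(t^{-4+5\delta})$.

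Apply Lemma \ref{lem:cones} with $\omega=\sigma$ and $\varepsilon=\delta$. Put $\gamma=1/50$, and let $L_0\le L_1$ be the least integers with $r^{-L_0}\le t^{1-\gamma}$ and $r^{-L_1}\le\eta$. For $\Gamma\in\G_{L_1}$ with ancestor $\Gamma^0\in\G_{L_0}$, set $W_\Gamma=X_{\Gamma^0}\setminus X_\Gamma$. Then $\sigma(W_\Gamma)\le t^{1-\gamma}$. For $g=g_\tau$ or $g=g_{\tau'}$, the identity \eqref{decomp} gives
\begin{equation}\label{three}
Tg=\sum_{l\le L_0}B_lg+T(g1_{W_\Gamma})+T(g1_{X_\Gamma})\qquad\text{on }\Gamma .
\end{equation}
The last term is at most $\sigma(X_\Gamma)\le\eta$ in absolute value.

For the first term we use \eqref{level} with the exponents \eqref{tvv1}, for which $P/b=19/10$. This gives $\|B_lg\|_P^P\lesssim r^{(1/10+\delta)l}$. The set where the first term of \eqref{three} exceeds $\eta$ in absolute value therefore has measure
\begin{equation}\label{first}
\lesssim\eta^{-39/10}\,t^{-(1-\gamma)(1/10+\delta)}\lesssim t^{-4+\gamma/10-9\delta}\le t^{-4+5\delta}.
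\end{equation}

To the middle term we apply \eqref{box}. For each $i$ the sets $W_\Gamma\cap\{\beta_i\le u_i\}$ increase with $u_i$ and have measure at most $t^{1-\gamma}$. We can thus select $O(t^{1-\gamma}/\eta)$ of them so that each of the others differs from a selected one by a set of measure at most $\eta/3$. Taking intersections over $i=1,2,3$, we obtain a family $\mathcal Z_\Gamma$ of subsets of $W_\Gamma$ with
\[
\#\mathcal Z_\Gamma\lesssim t^{-3\gamma-6\delta},\qquad
|T(g1_{W_\Gamma})|\le\max_{Z\in\mathcal Z_\Gamma}|E(g1_Z)|+\eta\quad\text{on }\Gamma .
\]

Now suppose that (ii) holds at a point $y\in\Gamma$ outside the two sets estimated in \eqref{first}. Then there are $Z,Z'\in\mathcal Z_\Gamma$ with $|E(g_\tau1_Z)(y)|>\eta$ and $|E(g_{\tau'}1_{Z'})(y)|>\eta$. By \eqref{tvv2} and Chebyshev's inequality, the set of all such $y$ has measure
\[
\lesssim\#\G_{L_1}\cdot t^{-6\gamma-12\delta}\cdot\eta^{-4}\rho^{-2/3}\,t^{\frac73(1-\gamma)}
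\lesssim t^{-4+\frac13-\frac{25}3\gamma-27\delta},
\]
where we used $\#\G_{L_1}\lesssim\eta^{-2-\delta}$. The exponent equals $-4+\frac16-27\delta$, which exceeds $-4+5\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{max1} for $d=3$]
Let $X\subset S_0$ have positive measure, and put $t_0=\sigma(X)^{2/\delta}$. Use Lemma \ref{lem:gain} for the values of $|T1_X|$ below $t_0$, and \eqref{above} for those above. For every $P>4$ this gives
\[
\|T1_X\|_4^4\lesssim t_0^\delta+t_0^{4-P}\sigma(X)^{P-2}.
\]
Taking $P$ close to $4$, we get $\|T1_X\|_4\le C_\theta\,\sigma(X)^\theta$ for every $\theta<1/2$. By \eqref{john} and Lemma \ref{lem:major},
\[
\int_X\M_1\widehat f\dd\sigma\lesssim\sigma(X)^\theta\|f\|_{4/3}.
\]
The choice $X=S_0\cap\{\M_1\widehat f>\alpha\}$ shows that $f\mapsto\M_1\widehat f$ is of weak type $(4/3,1/(1-\theta))$ on $S_0$. It is therefore bounded from $L^{4/3}$ to $L^q(S_0)$ for all $q<2$. Finitely many rotations of $S_0$ cover the sphere, and interpolation with $p=1$, as in Section \ref{sec:main}, completes the proof.
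\end{proof}

\section{Means of higher order}\label{sec:higher}

Let $s\ge2$. For $f\in L^1(\R^d)$ define
\[
\mathcal Vf(x)=\sup_{\mathcal Q}\Big(\sum_{Q\in\mathcal Q}\big|\widehat{f1_Q}(x)\big|^{s'}\Big)^{1/s'},
\]
where $\mathcal Q$ ranges over all finite families of parallelepipeds with disjoint interiors.

\begin{lemma}\label{lem:var}
If \eqref{restr} holds, $q\ge s'$ and $p'>sd$, then $\|\mathcal Vf\|_{L^q(\sigma)}\lesssim C_0\|f\|_p$ for all $f\in L^1\cap L^p$.
\end{lemma}

\begin{proof}
By approximation, \eqref{restr} holds on $L^1\cap L^p$. Restrict the supremum to finitely many families $\mathcal Q$, and call the resulting operator $V$. The best constant $N$ in $\|Vf\|_{L^q(\sigma)}\le N\|f\|_p$ is then finite. We have to bound it independently of the families.

Let $\|f\|_p=1$ and $r\ge1$. By polynomial partitioning \cite[Theorem 1.4]{Guth}, there is a nonzero polynomial of degree at most $r$ such that the connected components $O_i$ of the complement of its zero set satisfy $\int_{O_i}|f|^p\le Cr^{-d}$. There are at most $Cr^d$ components, and any hyperplane meets at most $Cr^{d-1}$ of them \cite{Warren}. Here and below $C$ does not depend on $r$.

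Put $f_i=f1_{O_i}$, and let $I(Q)$ be the set of $i$ such that $O_i$ meets $\partial Q$. Then $\#I(Q)\le Cr^{d-1}$. Every other component lies in the interior $Q^\circ$ or is disjoint from $Q$. Hence
\[
\widehat{f1_Q}=\sum_{i:\,O_i\subset Q^\circ}\widehat{f_i}+\sum_{i\in I(Q)}\widehat{f_i1_Q}.
\]
Within one family $\mathcal Q$, each $i$ occurs in the first sum for at most one $Q$. Applying H\"older's inequality to the second sum, we obtain
\[
Vf\le\sum_i|\widehat{f_i}|+Cr^{(d-1)/s}\Big(\sum_i(Vf_i)^{s'}\Big)^{1/s'}.
\]
Since $q\ge s'$, Minkowski's inequality gives
\[
\|Vf\|_{L^q(\sigma)}\le Cr^dC_0+Cr^{(d-1)/s}N\Big(\sum_i\|f_i\|_p^{s'}\Big)^{1/s'}.
\]
Since $p<s'$, the last factor is at most $Cr^{-d(1/p-1/s')}=Cr^{-d/s+d/p'}$. Thus
\[
N\le Cr^dC_0+Cr^{d/p'-1/s}N .
\]
The exponent $d/p'-1/s$ is negative, so a large fixed $r$ lets us absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
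It is enough to show that $\M_s\widehat f\lesssim\mathcal Vf$ pointwise for Schwartz $f$. For $0\le z<1$ we have
\[
e^{-2\pi iuz}=e^{-2\pi iu}+\int_0^12\pi iu\,e^{-2\pi iuw}\,1_{\{z<w\}}\dd w .
\]
Let $\nu$ be the $d$-fold product of the measure $\delta_1+\mathrm dw$ on $[0,1]$. Multiplying the identity over the coordinates, we find a kernel $H$ with $|H|\le(2\pi)^d$ such that
\[
e^{-2\pi iu\cdot z}=\int H(u,w)\prod_j1_{\{z_j<w_j\}}\dd\nu(w),\qquad u\in[-1,1]^d,\ z\in[0,1)^d .
\]
Fix $A$, and for $n\in\mathbb Z^d$ put $Q_{n,w}=\{y:Ay-n\in\prod_j[0,w_j)\}$. Split $\R^d$ according to the integer part $n$ of $Ay$, and use the last formula with $z=Ay-n$. This gives
\[
\widehat f(x+A^Tu)=\int H(u,w)\sum_{n\in\mathbb Z^d}e^{-2\pi iu\cdot n}\,\widehat{f1_{Q_{n,w}}}(x)\dd\nu(w).
\]
For fixed $w$ the parallelepipeds $Q_{n,w}$ are disjoint. By Minkowski's inequality and the Hausdorff--Young inequality on the torus, the $L^s([-1,1]^d)$ norm in $u$ is $O(\mathcal Vf(x))$. Now use \eqref{john} and Lemma \ref{lem:var}.
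\end{proof}

For the sphere, let $d\ge3$, $p'>sd$ and $q=\frac{d-1}{d+1}p'$. Then \eqref{ST} holds and $q\ge2\ge s'$. So Theorem \ref{thm:general}(c) gives the maximal estimate in Theorem \ref{thm:sharp}.

This estimate, and \eqref{max1} for $d\ge4$, used only the Stein--Tomas theorem. They therefore hold on every smooth compact hypersurface with non-vanishing Gaussian curvature.

\section{Lebesgue points and counterexamples}\label{sec:points}

The differentiation statements in Theorems \ref{thm:main} and \ref{thm:sharp} follow from the next lemma. In it, $\fint_K$ denotes the average over a compact convex set $K$ with respect to the Hausdorff measure of its own dimension.

\begin{lemma}\label{lem:diff}
Let $1<p\le2$ and $q\ge1$, and suppose that $\|\M_s\widehat f\|_{L^q(\sigma)}\lesssim\|f\|_p$ for Schwartz $f$. For every $f\in L^p$ there is a Borel function $F$, equal to $\widehat f$ Lebesgue-almost everywhere and to $\mathcal Rf$ $\sigma$-almost everywhere, such that for $\sigma$-almost every $x$
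\[
\fint_K|F-F(x)|^s\to0\qquad\text{as }\operatorname{diam}K\to0 .
\]
Here $K$ ranges over all compact convex sets, of any dimension, that contain $x$.
\end{lemma}

\begin{proof}
If $G$ is continuous, then $(\fint_K|G|^s)^{1/s}\le\M_sG(x)$ for every such $K$, including $K=\{x\}$. This is seen by thickening $K$ in the orthogonal directions.

Choose Schwartz functions $f_n\to f$ in $L^p$ with $\sum_n\|f_{n+1}-f_n\|_p<\infty$. Let $F=\lim\widehat{f_n}$ where the limit exists, and $F=0$ elsewhere. Then $F=\widehat f$ almost everywhere and $F=\mathcal Rf$ $\sigma$-almost everywhere. Put
\[
\Sigma_n=\sum_{j\ge n}\M_s(\widehat{f_{j+1}}-\widehat{f_j}).
\]
By hypothesis $\Sigma_1\in L^q(\sigma)$, so $\Sigma_n(x)\to0$ for $\sigma$-almost every $x$. For such $x$, the sequence $\widehat{f_n}$ converges at $x$ and almost everywhere on each $K\ni x$, and
\[
\Big(\fint_K|F-F(x)|^s\Big)^{1/s}\le2\Sigma_n(x)+\sup_K|\widehat{f_n}-\widehat{f_n}(x)| .
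\]
Let $\operatorname{diam}K\to0$, and then let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the negative statements]
Let $d\ge2$, $s\ge1$ and $\phi(y)=e^{-\pi|y|^2}$. Define
\[
f_0(y)=\sum_{j\ge1}j^{-1/s}\,2^{j/s-jd}\,\phi(2^{-j}y).
\]
Then $f_0(y)\lesssim(2+|y|)^{1/s-d}\log^{-1/s}(2+|y|)$. So $f_0\in L^p$ if $p'<sd$, and also if $s=1$ and $p'=d$. For $0<|x|\le1/2$,
\[
\widehat{f_0}(x)=\sum_{j\ge1}j^{-1/s}\,2^{j/s}\phi(2^jx)\gtrsim\big(|x|\log(1/|x|)\big)^{-1/s}.
\]
Hence $\widehat{f_0}^{\,s}$ is not integrable on any segment through the origin.

Let $(x_n)$ be dense in $\R^d$, and set $f(y)=f_0(y)\sum_n2^{-n}e^{2\pi ix_n\cdot y}$. Then $f\in L^p$, and $\widehat f=\sum_n2^{-n}\widehat{f_0}(\cdot-x_n)$ is a sum of positive continuous functions. Given any $x$, choose $x_n\ne x$ as close to $x$ as we please. Consider rectangles centred at $x$ that shrink to the segment from $x_n$ to $2x-x_n$. Comparison with the partial sums shows that the averages of $\widehat f^{\,s}$ over these rectangles tend to infinity. Thus no $x\in\R^d$ is a convex Lebesgue point of order $s$.

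When $s=1$, the positivity of $\widehat f$ also gives $\sup_A|\mathcal P_Af|=\infty$ everywhere. This proves the sharpness claimed after Theorem \ref{thm:general}.
\end{proof}

\end{document}
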